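# Asymmetric Bidirectional Quantum Teleportation: Faithful Transfer of Cat States at Every Amplitude with Optimal Failure Scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear-optical teleportation of superposed coherent states is limited by a sign flip that no phase shifter can undo, and by a vacuum outcome that erases the state. A recent scheme exchanges a bi-modal entangled coherent state for a Schrödinger cat state faithfully with probability 1/8. We give a scheme that exchanges such states, on any number of modes, with unit fidelity and with success probability arbitrarily close to one at every amplitude $\alpha>0$. It uses one e-bit per mode, one simultaneous exchange of messages, passive linear optics, photon counting and off-line ancillas. We also determine its necessary cost. Let $\delta=2\alpha^2/\sinh 2\alpha^2$, and let the sender use auxiliary light of mean photon number $E>\alpha^2\coth\alpha^2$. The least failure probability for one mode then lies between $\delta/[e(E+1)]$ and $\pi\delta/(E-\alpha^2\coth\alpha^2)$. The lower bound holds for every photon-number-conserving sender, with arbitrary feed-forward and an arbitrary receiver. The scheme is therefore optimal in both amplitude and energy, up to an absolute constant.

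**Keywords**: Bidirectional Quantum Teleportation, Schrödinger Cat States, Entangled Coherent States, Linear Optics, Photon-Number Conservation.

## 1. Introduction

Quantum teleportation (QT) transfers an unknown state by means of shared entanglement and classical messages [1]. Its continuous-variable version [2,3] is deterministic, but its fidelity is below one at finite squeezing. We call a protocol *faithful* if it announces success or failure and has fidelity exactly one on success.

Cochrane et al. [4] encoded a qubit in the even and odd superpositions of the coherent states $|\pm\alpha\rangle$. Van Enk and Hirota [5] teleported this qubit faithfully with probability 1/2, using a beam splitter and two photon counters. Jeong et al. [6] developed the corresponding Bell measurement, and Wang [7] treated entangled coherent states.

Two kinds of outcome limit these schemes. The first leaves the sign flip $|\pm\alpha\rangle\to\pm|\pm\alpha\rangle$, which is not unitary. Ralph et al. [8] removed it by repeated teleportation, Lund and Ralph [9] studied that method at finite amplitude, and Cheong et al. [10] used an atom-field interaction instead. The second outcome is vacuum in both counters, which erases the qubit. Lund et al. [11] give its worst-case probability as $2/(1+e^{2\alpha^2})$ and leave it to error correction. Recent schemes [12–14] still rely on a large amplitude to suppress inconclusive events. With the channel of [5] and the usual Bell measurement, no correction can bring the failure probability below $1/(2\cosh^2\alpha^2)$, as shown in Section 2. This floor is 21% at $\alpha=1$ and approaches 50% for small cats.

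Bidirectional QT of superposed coherent states was studied by Pandey et al. [15]. Pathak, Chauhan and Singh [16] proposed an asymmetric bidirectional QT (ABQT), in which Alice sends an arbitrary four-component bi-modal state while Bob sends a cat state. They obtain faithful exchange with probability 1/8. Other outcomes are corrected approximately by displacements, which become accurate only at large amplitude.

Here we remove both limitations at every amplitude, and we find the optimal dependence of the failure probability on $\alpha$ and on the auxiliary energy. We know of no earlier faithful linear-optical protocol whose failure probability tends to zero at fixed $\alpha$, nor of a matching lower bound. The main idea is that the sender need not identify the two even Bell states. It is enough that her counts reveal almost nothing about the parity of the input, since the receiver can then repair the known distortion exactly.

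Several ingredients are borrowed. The form of the ancilla and the Fourier interferometer come from the single-photon teleporter of Knill, Laflamme and Milburn [17], and the tapered coefficients from Franson et al. [18]. That a cyclic shift on such an ancilla exchanges two arbitrary states is due to Leung, Toner and Watrous [19]. Ancillas also boost photonic Bell measurements [20], interferometric tests of general states [21] and approximate continuous-variable QT [22]. Our correction step adapts the repeated gate teleportation of [8]. Our lower bound belongs to the Wigner–Araki–Yanase tradition [23], and related restrictions on QT under number conservation appear in [24,25].

The paper is organized as follows. Section 2 describes the protocol. Section 3 derives its probability of success, proves optimality and gives a variant with a fixed interferometer. We close with the communication cost and open questions. The appendices contain the interferometer estimate and the preparation of the ancillas.

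## 2. Bidirectional Quantum Teleportation Protocol

Fix $\alpha>0$, and let $|C_j\rangle\propto|\alpha\rangle+(-1)^j|-\alpha\rangle$, $j=0,1$, be the normalized even and odd cat states. We write $|jk\rangle=|C_j\rangle|C_k\rangle$, and $|\mathrm{vac}\rangle$ for the vacuum. Alice holds an unknown state of $M_A$ such qubits and Bob holds one of $M_B$ qubits. Put $M=M_A+M_B$. The task of [16] is the case $M_A=2$, $M_B=1$:

$$|\psi\rangle_{AA'}\propto A_0|\alpha,\alpha\rangle+A_1|\alpha,-\alpha\rangle+A_2|-\alpha,\alpha\rangle+A_3|-\alpha,-\alpha\rangle,\qquad |\psi\rangle_B\propto B_0|\alpha\rangle+B_1|-\alpha\rangle. \tag{1}$$

Three constants will recur:

$$\mu=\alpha^2\coth\alpha^2,\qquad p=\frac1{\cosh^2\alpha^2},\qquad \delta=p\mu=\frac{2\alpha^2}{\sinh2\alpha^2}. \tag{2}$$

The odd cat has mean photon number $\mu$ and the even cat has $\mu-\delta$. In the cat basis, the phase shifter $Z=e^{i\pi\hat n}$ is $\mathrm{diag}(1,-1)$. The matrix $X$ exchanges the two basis states. It appears in formulas but is never applied as a gate.

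Let $|\Psi^\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$. The quantum channel consists of one copy of

$$|\Psi^+\rangle\propto|\alpha,\alpha\rangle-|-\alpha,-\alpha\rangle \tag{3}$$

for each information mode. The beam splitter acts as $\hat B|\beta,\beta'\rangle=|(\beta+\beta')/\sqrt2,(\beta-\beta')/\sqrt2\rangle$, and we call its outputs port 1 and port 2.

Let $|\zeta\rangle$ be the odd cat of amplitude $\sqrt2\alpha$. Let $|\xi\rangle$ be the even cat of that amplitude with its vacuum component removed and then renormalized. The mean photon number of $|\xi\rangle$ is $2\mu$. Applying $\hat B$ to $|\alpha,\alpha\rangle\pm|-\alpha,-\alpha\rangle$ and $|\alpha,-\alpha\rangle\pm|-\alpha,\alpha\rangle$ gives, with $s=\sqrt{(1-p)/2}$,

$$\begin{aligned}
\hat B|\Psi^+\rangle&=|\zeta,\mathrm{vac}\rangle,\qquad \hat B|\Psi^-\rangle=|\mathrm{vac},\zeta\rangle,\\
|x\rangle:=\hat B|00\rangle&=\sqrt p\,|\mathrm{vac},\mathrm{vac}\rangle+s\left(|\xi,\mathrm{vac}\rangle+|\mathrm{vac},\xi\rangle\right),\\
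|y\rangle:=\hat B|11\rangle&=\left(|\xi,\mathrm{vac}\rangle-|\mathrm{vac},\xi\rangle\right)/\sqrt2 .
\end{aligned}\tag{4}$$

Suppose the ports are counted directly. The double vacuum then occurs with probability $p/2$ for the input $|C_0\rangle$ and never for $|C_1\rangle$, so it cannot be corrected. This is the floor quoted in the Introduction. To avoid it, we replace each counter by the following device.

**The Fourier counter.** Let $\varphi_0,\varphi_1$ be unit vectors of one mode, with overlap $g=\langle\varphi_0|\varphi_1\rangle\in[0,1)$. For an integer $n\ge0$, prepare the normalized $n$-mode ancilla

$$|R\rangle\propto\sum_{j=0}^{n}f_j\,|\varphi_1\rangle^{\otimes j}|\varphi_0\rangle^{\otimes(n-j)},\qquad f_j=\sin\frac{\pi(j+1)}{n+2}. \tag{5}$$

Send the mode to be measured and the ancilla through an $(n+1)$-port Fourier interferometer, and count all outputs. Write $\ell_m(\chi)$ for the amplitude of the count pattern $m$ on input $\chi$, and $\Pi_m$ for the corresponding rank-one POVM element. If $\varphi_0,\varphi_1$ are states of a block of several modes, use one interferometer for each position in the block.

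**Lemma 1.** *The Fourier counter satisfies*

$$\tfrac12\sum_m\Big||\ell_m(\varphi_1)|^2-|\ell_m(\varphi_0)|^2\Big|\le\frac{\pi}{n+2}. \tag{6}$$

*If $\varphi_0$ is the vacuum, the mean photon number of $|R\rangle$ is at most $\frac n2\langle\varphi_1|\hat n|\varphi_1\rangle$.*

The proof is in Appendix A. When $\varphi_1$ is close to the vacuum, a large $n$ costs few photons. The next lemma exploits this.

**Lemma 2.** *Let $\Delta$ be a traceless Hermitian operator on $\mathrm{span}\{|\mathrm{vac}\rangle,|\xi\rangle\}$, let $d=\langle\xi|\Delta|\xi\rangle$, and let $W>0$. There is a Fourier counter whose ancilla has even parity and mean photon number at most $W$, and for which*

$$\tfrac12\sum_m|\mathrm{tr}(\Pi_m\Delta)|\le\frac{\pi\mu|d|}{W}. \tag{7}$$

*Proof.* If $d=0$, count directly ($n=0$). The left side vanishes because $|\mathrm{vac}\rangle$ and $|\xi\rangle$ have disjoint Fock supports.

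Otherwise write $\langle\xi|\Delta|\mathrm{vac}\rangle=we^{i\theta}$ with $w\ge0$, and choose

$$|\varphi_0\rangle=|\mathrm{vac}\rangle,\qquad |\varphi_1\rangle=\frac{w|\mathrm{vac}\rangle+de^{i\theta}|\xi\rangle}{\sqrt{d^2+w^2}},\qquad n=\left\lfloor\frac{W(d^2+w^2)}{\mu d^2}\right\rfloor. \tag{8}$$

Comparing matrix elements gives $\Delta=c\,(|\varphi_1\rangle\langle\varphi_1|-|\varphi_0\rangle\langle\varphi_0|)$ with $c=(d^2+w^2)/d$. Also $\langle\varphi_1|\hat n|\varphi_1\rangle=2\mu d^2/(d^2+w^2)$. By Lemma 1, the ancilla has mean photon number at most $W$, and the left side of (7) is at most $\pi|c|/(n+2)\le\pi\mu|d|/W$. ∎

We say that this counter is *tuned to* $(\Delta,W)$. Since its ancilla is even, its total count has the parity of the measured mode.

Choose a number of rounds $r\ge1$ and photon allowances $W_1,\dots,W_r>0$. The following steps are carried out for all $M$ information modes in parallel, with Alice and Bob each acting as the sender of their own modes.

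**Step 1.** The sender mixes the information mode with her half of the channel (3) on $\hat B$.

**Step 2.** Let $\rho_x,\rho_y$ be the reduced states of $|x\rangle,|y\rangle$ on port 2. The sender measures port 2 with the counter tuned to $(\rho_x-\rho_y,\,W_1/2)$ and obtains a pattern $m$. If its total is odd, she stops.

Otherwise put $a_m=\ell_m(\mathrm{vac})$ and $b_m=\ell_m(\xi)$. By (4), the states $|x\rangle$ and $|y\rangle$ leave port 1 in the unnormalized vectors

$$|x_m\rangle=(\sqrt p\,a_m+s\,b_m)|\mathrm{vac}\rangle+s\,a_m|\xi\rangle,\qquad |y_m\rangle=\frac{a_m|\xi\rangle-b_m|\mathrm{vac}\rangle}{\sqrt2}. \tag{9}$$

She measures port 1 with the counter tuned to $(\Delta_m,\,W_1/2)$, where

$$\Delta_m=|x_m\rangle\langle x_m|-|y_m\rangle\langle y_m|-t_m|\mathrm{vac}\rangle\langle\mathrm{vac}|,\qquad t_m=\|x_m\|^2-\|y_m\|^2. \tag{10}$$

**Step 3.** She sends the result to the receiver. By (4), there are three cases.

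**Case (I):** The total from port 2 is odd. Her two modes have been projected on $\langle\Psi^-|$. The receiver applies $Z$ and has the information state.

**Case (II):** The total from port 2 is even and that from port 1 is odd. The projection is on $\langle\Psi^+|$, and the receiver already has the information state.

**Case (III):** Both totals are even. The projection is on $A\langle00|+B\langle11|$, where $A$ and $B$ are the known amplitudes of the observed record for $|x\rangle$ and $|y\rangle$. The information state has been transformed by $K=X\,\mathrm{diag}(A,B)/\sqrt2$.

**Step 4.** In Case (III) the receiver continues alone, in rounds $k=2,\dots,r$. Let $K$ be the operator accumulated so far. If $K$ is singular, he announces failure. Otherwise he takes a local pair in the state

$$(I\otimes G)|\Psi^+\rangle,\qquad G=\gamma K^{-1}, \tag{11}$$

where $\gamma>0$ normalizes the pair. He performs Steps 1 and 2, with allowance $W_k$, on his qubit and the first mode of the pair.

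In Case (I) he applies $Z$ to the second mode and announces success. In Case (II) he announces success directly. In Case (III) he updates $K$ by Eq. (15) below and goes on to the next round. If round $r$ ends in Case (III), he announces failure.

The pair (11) is a superposition of products of cat states, with mean photon number at most $2\mu$. As in [17], all ancillas are prepared off-line. Appendix B shows how to herald them exactly.

## 3. Probability of Success and Fidelity for Faithful ABQT

### 3.1 Performance of the protocol

**Theorem 1.** *For every $\alpha>0$ the protocol is faithful. Each mode fails with an input-independent probability*

$$\varepsilon\le2^{-r}+2\pi\delta\sum_{k=1}^{r}\frac{2^{-k}}{W_k}, \tag{12}$$

*and the whole ABQT succeeds with probability $(1-\varepsilon)^M$.*

Consider a measurement on two qubit modes in which each outcome is a multiple of $\langle\Psi^+|$, a multiple of $\langle\Psi^-|$, or an *even outcome* $A\langle00|+B\langle11|$. Completeness gives $\sum|A|^2=\sum|B|^2=1$, where the sums run over the even outcomes. Call the measurement *$\eta$-balanced* if

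$$\tfrac12\sum\big||A|^2-|B|^2\big|\le\eta,\qquad\text{equivalently}\qquad\sum\min(|A|^2,|B|^2)\ge1-\eta. \tag{13}$$

**Proposition 1.** *Steps 1 and 2 with allowance $W$ form a $(2\pi\delta/W)$-balanced measurement.*

*Proof.* Step 3 shows that the outcomes have the required form. By (4),

$$\langle\xi|\rho_x-\rho_y|\xi\rangle=s^2-\tfrac12=-\tfrac p2 .$$

Since $t_m=\mathrm{tr}[\Pi_m(\rho_x-\rho_y)]$, Lemma 2 with allowance $W/2$ gives $\frac12\sum_m|t_m|\le\pi\delta/W$.

The operator $\Delta_m$ is traceless, and (9) gives $\langle\xi|\Delta_m|\xi\rangle=-p|a_m|^2/2$. Let $\ell'_{m'}$ and $\Pi'_{m'}$ refer to the second counter. For the record $(m,m')$,

$$|A|^2-|B|^2=t_m|\ell'_{m'}(\mathrm{vac})|^2+\mathrm{tr}(\Pi'_{m'}\Delta_m).$$

Now use $\sum_{m'}|\ell'_{m'}(\mathrm{vac})|^2=1$, Lemma 2 again, and $\sum_m|a_m|^2=1$:

$$\tfrac12\sum_{m,m'}\big||A|^2-|B|^2\big|\le\frac{\pi\delta}{W}+\sum_m\frac{\pi\mu p|a_m|^2}{W}=\frac{2\pi\delta}{W}.\qquad∎$$

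**Proposition 2.** *If round $k$ uses an $\eta_k$-balanced measurement, the protocol for one mode is faithful and fails with probability at most $2^{-r}+\sum_{k=1}^r2^{-k}\eta_k$.*

*Proof.* Let $K$ be the unnormalized Kraus operator of an unfinished record. Round 1 is included by starting from $K=I$, for which (11) is the channel (3). We show inductively that $K$ is diagonal or anti-diagonal in the cat basis.

Let $0<u\le v$ be the squared moduli of the two nonzero entries of $K$, and put $\lambda(K)=u$. For singular $K$, put $\lambda(K)=0$. The pair (11) is normalized when $\mathrm{tr}\,G^\dagger G=2$, so $\gamma^2=2uv/(u+v)$.

Take a qubit $\chi$ together with the pair (11), and project the first two modes on $\langle\Psi^+|$, on $\langle\Psi^-|$ or on an even outcome. The last mode is left in, respectively,

$$\tfrac12G\chi,\qquad-\tfrac12GZ\chi,\qquad\tfrac1{\sqrt2}\,GX\,\mathrm{diag}(A,B)\chi. \tag{14}$$

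Put $\chi=K\psi$. Since $K^{-1}ZK=\pm Z$, the first two vectors are $\frac\gamma2\psi$ and $\pm\frac\gamma2Z\psi$. Cases (I) and (II) therefore restore $\psi$ exactly. Together they contribute the input-independent probability $\gamma^2/2=uv/(u+v)$.

An even outcome gives the new operator

$$K'=\frac\gamma{\sqrt2}\,K^{-1}X\,\mathrm{diag}(A,B)\,K. \tag{15}$$

This is anti-diagonal. Its entries have squared moduli $\frac{u^2}{u+v}|D|^2$ and $\frac{v^2}{u+v}|D'|^2$, where $(D,D')$ is $(A,B)$ or $(B,A)$, in an order that depends only on $K$. Summing over the even outcomes and using (13),

$$(1-\eta_k)\frac{u^2}{u+v}\le\sum\lambda(K')\le\frac{u^2}{u+v}\le\frac u2. \tag{16}$$

Let $S_k$ be the probability of success in round $k$. Let $\Lambda_k$ be the sum of $\lambda$ over all records still unfinished after round $k$, so that $\Lambda_0=1$. The upper bound in (16) gives $\Lambda_k\le2^{-k}$. The lower bound, together with $\frac{uv}{u+v}+\frac{u^2}{u+v}=u$, gives

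$$S_k+\Lambda_k\ge\Lambda_{k-1}-\tfrac12\eta_k\Lambda_{k-1}\ge\Lambda_{k-1}-2^{-k}\eta_k .$$

Summing over $k$ yields $\sum_kS_k\ge1-2^{-r}-\sum_k2^{-k}\eta_k$. ∎

*Proof of Theorem 1.* The two propositions give (12). Each successful Kraus operator of a single mode is a multiple of the identity. Their tensor products are therefore multiples of the identity on all $M$ qubits. Entangled inputs such as (1) are thus reproduced exactly, and the success probabilities multiply. ∎

Even if every failure is assigned fidelity zero, the average fidelity is at least $(1-\varepsilon)^M$. Table 1 evaluates the formulas for the task (1).

**Table 1.** Probability of faithful exchange of the states (1). The scheme of [16] gives 1/8.

| $\alpha$ | $\delta$ | Ceiling $(1-p/2)^3$ for channel (3) with direct counting and any correction | Theorem 1 with $r=12$, $W_k=200$ |
|---|---|---|---|
| 0.5 | 0.960 | 0.149 | $\ge0.911$ |
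| 1.0 | 0.551 | 0.493 | $\ge0.948$ |
| 1.5 | 0.100 | 0.936 | $\ge0.989$ |

### 3.2 Optimality

We now allow much more general protocols. Alice starts with her $M_A\ge1$ information modes, and all classical results are shared freely. A protocol is a finite sequence of the following operations, each chosen according to the record so far.

- **(a)** Alice applies a unitary that conserves her total photon number, such as a passive linear network.
- **(b)** Alice counts the photons in some modes and discards those modes.
- **(c)** Alice takes in a batch of fresh modes. The batch may be entangled with a fresh system given to Bob. Given the record, it is independent of everything else. The quantum channel is such a batch.
- **(d)** Bob applies an arbitrary quantum instrument to his systems.

The protocol has *budget* $E$ if, along every record, the mean photon numbers of Alice's batches add up to at most $E$. If Bob also has an input, we fix it and regard it as part of his system. The protocol of Section 2 belongs to this class.

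**Theorem 2.** *Every faithful protocol with budget $E$ fails with probability*

$$\varepsilon_{\rm tot}\ge\frac{M_A\,\delta}{e\,[\,E+(M_A-1)\mu+1\,]}. \tag{17}$$

*Proof.* Let Alice count all her remaining modes at the end. On a successful record, every Kraus operator from her input to Bob's output has every input vector as an eigenvector, so it is a multiple of the identity. Hence each successful record, including the final counts, has an input-independent probability. The total failure probability $\varepsilon_{\rm tot}$ is then input-independent too.

Fix $0<z<1$. For a partial record $h$, let $\sigma_h$ be the unnormalized joint state and $N_h$ the number of photons Alice has counted. Let $P_h$ be the product of the expectations $\langle z^{\hat n}\rangle$ of the batches she has taken in. With $\hat N$ the photon number in her present modes, define

$$Q=\sum_h\frac{z^{N_h}}{P_h}\,\mathrm{tr}\big(\sigma_h\,z^{\hat N}\big). \tag{18}$$

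No operation changes $Q$:

- Operation (a) commutes with $\hat N$.
- Operation (b) moves photons from $\hat N$ to $N_h$.
- Operation (c) multiplies the trace and $P_h$ by the same factor.
- Operation (d) acts on other systems and preserves the trace when summed over outcomes.

For the input $|C_j\rangle^{\otimes M_A}$, the initial value is $Q=F_j^{M_A}$, where

$$F_0=\frac{\cosh\alpha^2z}{\cosh\alpha^2},\qquad F_1=\frac{\sinh\alpha^2z}{\sinh\alpha^2},\qquad F_0-F_1=\frac{\sinh[\alpha^2(1-z)]}{\sinh\alpha^2\cosh\alpha^2}\ge\delta(1-z). \tag{19}$$

At the end, $Q$ is the expectation of $z^{N_h}/P_h$ over complete records. Jensen's inequality gives $P_h\ge z^E$, so this variable lies in $[0,z^{-E}]$. The successful records contribute equally for the two inputs, and therefore

$$F_0^{M_A}-F_1^{M_A}\le\varepsilon_{\rm tot}\,z^{-E}.$$

The left side is at least $M_AF_1^{M_A-1}(F_0-F_1)$, and Jensen's inequality also gives $F_1\ge z^\mu$. With $E'=E+(M_A-1)\mu$, we obtain

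$$\varepsilon_{\rm tot}\ge M_A\,\delta\,(1-z)\,z^{E'}.$$

Take $z=E'/(E'+1)$, for which $z^{E'}\ge1/e$. If $E'=0$, let $z\to0$ instead. This proves (17). ∎

**Corollary 1.** *Let $\varepsilon^*(\alpha,E)$ be the infimum of the failure probability for faithful QT of one cat qubit, when both parties use passive linear optics, photon counting and ancillas, and the sender has budget $E>\mu$. Then*

$$\boxed{\ \frac{\delta}{e(E+1)}\le\varepsilon^*(\alpha,E)\le\frac{\pi\delta}{E-\mu}\ } \tag{20}$$

*In particular, for $E\ge2\mu$ we have $\varepsilon^*=\Theta\big(\alpha^2/(E\sinh2\alpha^2)\big)$, with constants independent of $\alpha$ and $E$.*

*Proof.* The lower bound is Theorem 2. The sender's half of (3) has mean photon number at most $\mu$, so we may take $W_1=E-\mu$ in (12). Letting $r$ and the receiver's allowances grow gives the upper bound. The last claim uses $\mu\ge1$. ∎

The same law holds when the receivers' light is also counted.

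**Corollary 2.** *Let $M_A\ge M_B$, and let $E$ bound the sum of the budgets of both laboratories, channels included. Suppose that $r=\lfloor E/(4M\mu)\rfloor\ge\max\{1,\log_2[E/(M\delta)]\}$, which holds for all large $E$. Then the least failure probability of faithful linear-optical ABQT lies between the right side of (17) and $75M^2\delta/E$.*

*Proof.* For each mode take $W_k=\frac{E}{2M}\cdot\frac{2^{-k/2}}{1+\sqrt2}$. These allowances sum to at most $E/(2M)$. The channel and the $r-1$ local pairs carry at most $2\mu r\le E/(2M)$ photons on average. The total over all modes is thus at most $E$. By (12), the total failure probability is at most

$$M2^{-r}+4\pi(1+\sqrt2)^2\,\frac{M^2\delta}{E}\le\frac{75M^2\delta}{E}.\qquad∎$$

For the task (1), the optimal failure probability is therefore $\Theta(\delta/E)$ in this range.

### 3.3 A fixed interferometer and other encodings

Step 2 chooses its second ancilla by feed-forward. If the optimal dependence on $\alpha$ is not required, the sender can use a single fixed measurement. This version also covers squeezed cats and other approximate cats.

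**Theorem 3.** *Replace $|C_0\rangle$ and $|C_1\rangle$ by any normalized single-mode states of even and odd parity, respectively. For all $n\ge0$ and $r\ge1$, there is a faithful protocol with one e-bit and failure probability at most $2^{-r}+\pi/(n+2)$. Every round uses the same static interferometer, with the same ancilla on $2n$ modes.*

*Proof.* The beam splitter conserves total parity, and it converts the exchange of its two inputs into the parity of port 2. Hence $x=\hat B|00\rangle$ and $y=\hat B|11\rangle$ have port parities (even, even). The states $\hat B|\Psi^+\rangle$ and $\hat B|\Psi^-\rangle$ have port parities (odd, even) and (even, odd).

Replace Step 2 by one Fourier counter on two-mode blocks, with $\varphi_0=x$ and $\varphi_1=y$. Its ancilla has even parity in each of the two interferometers, so the two totals still distinguish Cases (I)–(III). By Lemma 1 the measurement is $\pi/(n+2)$-balanced. The proof of Proposition 2 uses only this property and the action of $Z$, so it applies unchanged. ∎

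For cat states this ancilla has mean photon number at most $2n\mu$. A static sender therefore already attains the optimal order $1/E$ at each fixed $\alpha$.

## Communication complexity and future prospects

The protocol uses one e-bit per mode, so three for the task (1), as in [16]. It needs one simultaneous exchange of messages, since Step 4 is local. The messages are longer than in [16], because in Case (III) the receiver must learn the ratio $A/B$, or equivalently the count pattern.

The results assume lossless optics and ideal photon counters. The budget counts the ancillas actually used, and not the cost of heralding or storing them. The interferometers can be large even when they carry few photons: the first counter in Step 2 has about $W_1/\delta$ modes. Theorem 2 does not cover a sender with in-line squeezing or a local oscillator of unbounded power.

Three questions remain open. The two sides of (20) differ asymptotically by the factor $\pi e$. The bounds of Corollary 2 differ by a factor of order $M$ when many modes are sent. Finally, an efficient preparation of the ancillas and an analysis under photon loss are needed before an experiment can be designed.

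## Appendix A: Proof of Lemma 1

Let $|\tilde R\rangle$ be the unnormalized sum in (5), and put $f_{-1}=f_{n+1}=0$. On $n+1$ blocks define

$$|\tau_j\rangle=|\varphi_1\rangle^{\otimes j}|\varphi_0\rangle^{\otimes(n+1-j)},\qquad0\le j\le n+1,$$

so that $\langle\tau_j|\tau_k\rangle=g^{|j-k|}$. Let $T$ move the last block to the first position. Then

$$|\varphi_1\rangle|\tilde R\rangle=\sum_jf_{j-1}|\tau_j\rangle,\qquad T^{-1}|\varphi_0\rangle|\tilde R\rangle=\sum_jf_j|\tau_j\rangle. \tag{A1}$$

The shift $T$ multiplies each Fourier creation operator by a root of unity. Every counted Fock state is thus an eigenvector of $T$, and applying $T^{-1}$ does not change the count distribution.

For unit vectors with amplitudes $U_m$ and $V_m$, the Cauchy–Schwarz inequality gives $\frac12\sum_m\big||U_m|^2-|V_m|^2\big|\le\|U-V\|$. The left side of (6) is therefore at most $\|D\|/\|\tilde R\|$, where

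$$|D\rangle=\sum_j(f_{j-1}-f_j)|\tau_j\rangle .$$

Put $\hat f(\theta)=\sum_jf_je^{ij\theta}$ and $q(\theta)=|1-e^{i\theta}|^2$. The numbers $g^{|k|}$ are the Fourier coefficients of the Poisson kernel

$$\mathcal P(\theta)=\frac{1-g^2}{(1-g)^2+g\,q(\theta)} .$$

Let $\mathbb E$ denote the average over $\theta$ with density proportional to $|\hat f(\theta)|^2$. Then

$$\frac{\|D\|^2}{\|\tilde R\|^2}=\frac{\mathbb E[q\mathcal P]}{\mathbb E[\mathcal P]}\le\mathbb E[q]=\frac{\sum_j(f_j-f_{j-1})^2}{\sum_jf_j^2}=2-2\cos\frac{\pi}{n+2}\le\frac{\pi^2}{(n+2)^2}. \tag{A2}$$

The first inequality holds because $\mathcal P$ is a non-increasing function of $q$: for independent copies, $\mathbb E[(q-q')(\mathcal P-\mathcal P')]\le0$. The last equality follows from $f_{j-1}+f_{j+1}=2f_j\cos\frac\pi{n+2}$ for $0\le j\le n$. This proves (6).

Now let $\varphi_0$ be the vacuum, and put $\nu=\langle\varphi_1|\hat n|\varphi_1\rangle$. Between the $j$-th and $k$-th product states in (5), the total photon number has matrix element $\nu\min(j,k)\,g^{|j-k|}$. The mean photon number of $|R\rangle$ is therefore $\nu$ times the average of $\min(j,k)$ with the non-negative weights $f_jf_kg^{|j-k|}$. These weights are invariant under $(j,k)\to(n-j,n-k)$, so $(j+k)/2$ has average $n/2$. Since $\min(j,k)\le(j+k)/2$, the mean photon number is at most $n\nu/2$. ∎

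## Appendix B: Heralded preparation of the ancillas

Every ancilla in Section 2 is a finite superposition $\sum_{i=1}^Lc_i|\mathbf v_i\rangle$ of multimode coherent states. We show that any such state can be heralded exactly from even cats, one laser mode and passive optics. The construction makes no claim to efficiency.

Take $L$ even cats of amplitude $\beta$ and one coherent state $|\beta\rangle$. Their joint state is an equal superposition of coherent states with amplitude vectors $\beta(\sigma_1,\dots,\sigma_L,1)$, where $\sigma_i=\pm1$. Put $b_i=(1+\sigma_i)/2$ and $|b|=\sum_ib_i$. The map

$$(\sigma_1,\dots,\sigma_L,1)\mapsto\Big(\sum_ib_i\mathbf v_i\ ;\ \ \sum_ib_ic_ie^{-\|\mathbf v_i\|^2/2},\ |b|-2,\ \dots,\ |b|-L\Big) \tag{B1}$$

is given by a matrix $J$. For $\beta\ge\|J\|$, the contraction $J/\beta$ is a block of a unitary matrix. It is therefore realized by a passive network with extra vacuum inputs [26].

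Call the modes before the semicolon the signal, and the $L$ modes after it the flags. Accept when each flag contains one photon and all other non-signal outputs are empty. Every branch has total intensity $\beta^2(L+1)$, so its acceptance amplitude is the product of the flag amplitudes times

$$\exp\Big[-\tfrac12\beta^2(L+1)+\tfrac12\Big\|\sum_ib_i\mathbf v_i\Big\|^2\Big].$$

The product vanishes unless $|b|=1$. If only $b_i$ equals one, the amplitude is $c_i$ times a nonzero constant independent of $i$. The accepted signal is exactly the required state.

The records of the protocol are countable, and its success probability is a convergent sum over them. Keeping finitely many records therefore loses arbitrarily little probability. A finite stock of ancillas, heralded before the information states arrive, is sufficient.

## References

1. C. H. Bennett et al., Phys. Rev. Lett. **70**, 1895 (1993).
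2. L. Vaidman, Phys. Rev. A **49**, 1473 (1994).
3. S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. **80**, 869 (1998).
4. P. T. Cochrane, G. J. Milburn and W. J. Munro, Phys. Rev. A **59**, 2631 (1999).
5. S. J. van Enk and O. Hirota, Phys. Rev. A **64**, 022313 (2001).
6. H. Jeong, M. S. Kim and J. Lee, Phys. Rev. A **64**, 052308 (2001).
7. X. Wang, Phys. Rev. A **64**, 022302 (2001).
8. T. C. Ralph, A. Gilchrist, G. J. Milburn, W. J. Munro and S. Glancy, Phys. Rev. A **68**, 042319 (2003).
9. A. P. Lund and T. C. Ralph, arXiv:quant-ph/0410204.
10. Y. W. Cheong, H. Kim and H.-W. Lee, arXiv:quant-ph/0404173.
11. A. P. Lund, T. C. Ralph and H. L. Haselgrove, Phys. Rev. Lett. **100**, 030503 (2008).
12. R. K. Pandey, S. Singh, D. Yadav and D. K. Mishra, arXiv:2602.17306.
13. I. Oe, S. Endo and R. Asaoka, arXiv:2606.22832.
14. S.-Y. Lim, J. Lee, N. Kang and S.-W. Lee, arXiv:2610.38914.
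15. R. K. Pandey, P. S. Yadav, R. Prakash and H. Prakash, arXiv:2105.00501.
16. A. Pathak, M. S. Chauhan and R. S. Singh, arXiv:2409.04480.
17. E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).
18. J. D. Franson, M. M. Donegan, M. J. Fitch, B. C. Jacobs and T. B. Pittman, Phys. Rev. Lett. **89**, 137901 (2002).
19. D. Leung, B. Toner and J. Watrous, arXiv:0804.4118.
20. W. P. Grice, Phys. Rev. A **84**, 042331 (2011).
21. U. Chabaud, E. Diamanti, D. Markham, E. Kashefi and A. Joux, Phys. Rev. A **98**, 062318 (2018).
22. U. L. Andersen and T. C. Ralph, Phys. Rev. Lett. **111**, 050504 (2013).
23. H. Araki and M. M. Yanase, Phys. Rev. **120**, 622 (1960).
24. N. Schuch, F. Verstraete and J. I. Cirac, arXiv:quant-ph/0404079.
25. U. Marzolino and A. Buchleitner, arXiv:1502.05814.
26. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
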